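\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\La{{\Lambda}}
\def\si{{\sigma}}
\def\ga{{\gamma}}
\def\eps{{\epsilon}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the phase transition in layered systems\\
at the mean field critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fontes, Marchetti, Merola, Presutti and Vares proved that Kac--Ising chains at
the mean field critical temperature become ordered when they are stacked with a
nearest neighbor coupling $\eps>0$, provided the range $\ga^{-1}$ is large
enough. We give a short and elementary proof. After a comparison with
independent percolation, it rests on one martingale identity, applied to a
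parabola and to a tent function. The same identity shows that $\eps$ may be as
small as a constant times $\ga^{2/5}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Place a spin $\si(x,i)=\pm1$ at each site of $\Z^2$, and call $\Z\times\{i\}$
the $i$-th \emph{layer}. The inverse temperature is $1$ and the formal
Hamiltonian is
\begin{equation}
\label{ham}
H(\si)=-\frac12\sum_{i}\sum_{x\ne y}J_\ga(x,y)\,\si(x,i)\si(y,i)
-\eps\sum_{x,i}\si(x,i)\si(x,i+1).
\end{equation}
Here $J_\ga(x,y)=c_\ga\ga J(\ga(x-y))$ for $x\neq y$, and $J_\ga(x,x)=0$. The
function $J$ is an even $C^1$ probability density, supported in $[-1,1]$, with
$J(0)>0$. The constant $c_\ga$ is fixed by $\sum_yJ_\ga(x,y)=1$, so that
$c_\ga\to1$ as $\ga\to0$ and each layer is at its mean field critical point.
Write $\mu_\ga^\pm$ for the infinite volume Gibbs states obtained from plus and
minus boundary conditions.

Our aim is a simple proof of the following theorem of Fontes, Marchetti, Merola,
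Presutti and Vares \cite{FMMPV}.

\begin{thm}
\label{main}
For every $\eps>0$ there is $\ga_\eps>0$ such that $\mu_\ga^+\ne\mu_\ga^-$
whenever $0<\ga<\ga_\eps$.
\end{thm}

The question was raised in \cite{FMMPV0}, which treats lower temperatures. The
proof in \cite{FMMPV} establishes Peierls bounds through a Lebowitz--Penrose
coarse graining and a study of the constrained minimizers of a two-layer free
energy functional. The limiting free energy of the full model was later computed
for small $\eps$ in \cite{CCP}.

The work closest to ours is that of Mountford, Vares and Xue \cite{MVX}. They
study independent percolation in which horizontal bonds of length at most $N$
are open with probability $1/(2N)$, and they show that the critical vertical
probability is of order $N^{-2/5}$. To do so they derive a stochastic PDE as the
scaling limit of the growth of a cluster inside one layer, and then pass from
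layer to layer by a comparison with oriented percolation. They also relate their
model to \eqref{ham}, but by using percolation as an upper bound for the
random-cluster measure.

We use instead the classical lower bound \cite{F,ACCN}, in which a coupling $u$
becomes a bond open with probability $\tanh u$. Since
$\sum_y\tanh J_\ga(x,y)\to1$, this comparison leaves the layers asymptotically
critical. We then proceed layer by layer as in \cite{MVX}, but take no scaling
limit. The point is that in an interval whose length is of order $L$ interaction
ranges, $K$ sites are typically connected to at least $LK/6$ sites in each half.
If $L$ is large compared with $1/\eps$, then $K$ of these, in each half, are also
connected to the next layer, and we can start again. The intervals are laid like
the bricks of a wall, so that different ones use different bonds.

The tools have well known ancestors. Restarting a long range process from a
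bounded number of sites goes back to \cite{BDS,Pe}; see \cite{Q} for a recent
version based on two moments of a branching random walk. Martingales attached to
a site by site exploration are standard for random graphs \cite{NP}. The
decomposition of a growth process against a test function is the starting point
of \cite{MVX}, and measuring an occupation time by a test function with a corner
is the idea of Tanaka's formula, a discrete form of which is applied to
percolation in \cite{H}. What is specific to this note is to run the exploration
to its end inside a brick, after which two explicit test functions give all the
estimates. The only result quoted without proof is that oriented site percolation
survives at densities close to $1$.

Put $N=\lceil\ga^{-1}\rceil$ and $b=4\max J$. All we use about the interaction is
that $J_\ga(x,y)$ depends only on $|x-y|$ and that, for $\ga$ small,
\begin{equation}
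\label{kernel}
\sum_yJ_\ga(x,y)=1,\qquad 0\le J_\ga\le \frac bN,\qquad
J_\ga(x,y)=0\ \text{ unless }1\le|x-y|\le N.
\end{equation}

\emph{Plan of the paper.} Section \ref{sec:perc} passes to independent
percolation. Section \ref{sec:bricks} defines the bricks and states the one
estimate we need, which is proved in Sections \ref{sec:identity} and
\ref{sec:bounds}. Theorem \ref{main} is deduced in Section \ref{sec:proof}. The
Appendix is not needed for Theorem \ref{main}. It shows that
$\eps\ge\kappa\ga^{2/5}$ suffices for a large constant $\kappa$. This is the
scale of \cite{MVX}; we do not reach the scale $\ga^{2/3}$ conjectured in
\cite{FMMPV}.

\section{Reduction to independent percolation}
\label{sec:perc}

A \emph{bond} $e$ is an unordered pair of interacting sites. By \eqref{ham} its
coupling $J_e$ is $J_\ga(x,y)$ if $e=\{(x,i),(y,i)\}$, and $\eps$ if
$e=\{(x,i),(x,i+1)\}$. Under $\P$, let the bonds be open independently with
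probabilities $\tanh J_e$. Let $\theta$ be the probability that the origin lies
in an infinite open cluster. We recall the proof of the following classical
inequality \cite{F,ACCN}.

\begin{lem}
\label{fk}
$\mu_\ga^+\big(\si(0,0)\big)=-\mu_\ga^-\big(\si(0,0)\big)\ge\theta$.
\end{lem}

\begin{proof}
The equality is the spin flip symmetry. Take a finite set $\La$ containing the
origin, keep the bonds which meet $\La$, and contract $\La^c$ to a single vertex
with spin $+1$. With $p_e=1-e^{-2J_e}$, the Boltzmann factor of $e$ is
proportional to $1-p_e+p_e\mathbf 1\{\text{the two spins of $e$ agree}\}$.
Expanding the product and summing over the spins, we find that the mean spin at
the origin equals $\phi(0\leftrightarrow\La^c)$. Here $\phi$ is the probability
measure which gives a set $\omega$ of open bonds a weight proportional to
\[
2^{\#\{\text{clusters of }\omega\}}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e).
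\]
Given all the other bonds, $e$ is open under $\phi$ with probability either $p_e$
or $p_e/(2-p_e)$. The smaller of these is $p_e/(2-p_e)=\tanh J_e$. Sampling the
bonds one at a time, we see that $\phi$ dominates $\P$. Hence
$\phi(0\leftrightarrow\La^c)\ge\theta$ for every $\La$.
\end{proof}

It is therefore enough to prove that $\theta>0$.

\section{Bricks}
\label{sec:bricks}

Let $L$ and $K$ be positive integers and put $\ell=LN$. The \emph{brick} $B$ and
its two \emph{windows} $W_\pm$ are
\[
B=(-4\ell,4\ell)\cap\Z,\qquad W_+=[\ell,3\ell]\cap\Z,\qquad W_-=-W_+,
\]
regarded as subsets of layer $0$. A \emph{seed} is a set $A\subset W_-\cup W_+$
of $K$ sites. Its \emph{cluster} $U\supset A$ is the set of sites joined to $A$
by open horizontal paths inside $B$. An \emph{exit} is a site of $U$ whose
vertical bond to the layer above is open. The seed is \emph{good} if each of the
two windows contains at least $K$ exits. The same words will be used for
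translates of $B$.

\begin{thm}[The brick estimate]
\label{brick}
For all $\eps>0$ and $\delta>0$ there are $L$ and $K$ such that, for $\ga$ small
enough, every seed is good with probability at least $1-\delta$.
\end{thm}

\section{An identity for the cluster}
\label{sec:identity}

Fix a seed $A$. For $x\in B$ put $Pf(x)=\sum_{y\in B}J_\ga(x,y)f(y)$. Let $Q$ be
the number of pairs $(x,y)\in U\times U$ with $|x-y|\le N$. Outside the Appendix
we only use that $Q\le|U|^2$.

\begin{prop}
\label{identity}
For every $f:B\to[0,1]$,
\begin{equation}
\label{id}
\sum_{x\in U}(f-Pf)(x)=\sum_{x\in A}f(x)+M-D,
\end{equation}
where the random variables $M$ and $D$ satisfy
\[
\E M=0,\qquad \E M^2\le\E|U|,\qquad 0\le D\le bQ/N.
\]
\end{prop}

\begin{proof}
Explore $U$ starting from $U_0=A$. At step $n$, let $x_n$ be the leftmost site of
$U_{n-1}\setminus\{x_1,\dots,x_{n-1}\}$, and stop if there is none. Reveal the
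bonds from $x_n$ to $B\setminus U_{n-1}$, and add the endpoints of the open ones
to $U_{n-1}$ to obtain $U_n$. There are exactly $|U|$ steps, and
$x_1,\dots,x_{|U|}$ is a list of $U$.

No bond is revealed twice. So, given the earlier steps,
$X_n=\sum_{y\in U_n\setminus U_{n-1}}f(y)$ is a sum of independent terms. Its
conditional variance is at most $\sum_yJ_\ga(x_n,y)=1$, and its conditional mean
is
\[
\sum_{y\in B\setminus U_{n-1}}f(y)\tanh J_\ga(x_n,y)=:Pf(x_n)-d_n .
\]
Since $0\le u-\tanh u\le u^2$ for $u\in[0,1]$,
\[
0\le d_n\le\sum_{y\in U\setminus\{x_n\}}J_\ga(x_n,y)+\sum_yJ_\ga(x_n,y)^2
\le\frac bN\,\#\{y\in U:|y-x_n|\le N\}.
\]
In the last count, $y=x_n$ pays for the sum of squares, which is at most $b/N$.

Set $D=\sum_{n\le|U|}d_n$ and $M=\sum_{n\le|U|}(X_n-Pf(x_n)+d_n)$. Then
$0\le D\le bQ/N$, and \eqref{id} holds because
$\sum_nX_n=\sum_{U}f-\sum_Af$. The event $\{n\le|U|\}$ is decided before step
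$n$. Thus $M$ is a sum of $|B|$ martingale differences, the $n$-th of which has
conditional variance at most $\mathbf 1\{n\le|U|\}$. This gives $\E M=0$ and
$\E M^2\le\E|U|$.
\end{proof}

\section{The upper and lower bounds}
\label{sec:bounds}

{\bf The upper bound.} At most $N/(2b)$ integers satisfy $0<|y|\le N/(4b)$. By
\eqref{kernel} they carry at most half the mass of $J_\ga(0,\cdot)$, so
\begin{equation}
\label{spread}
\sum_yJ_\ga(0,y)\,|y|\ge\frac N{8b}.
\end{equation}
The parabola $h(x)=1-(x/5\ell)^2$ is nonnegative within distance $N$ of $B$.
Using the symmetry of $J_\ga$, and then \eqref{spread} and Cauchy--Schwarz, we
get for $x\in B$
\[
(h-Ph)(x)\ge h(x)-\sum_{y\in\Z}J_\ga(x,y)h(y)
=\frac1{25\ell^2}\sum_yJ_\ga(0,y)\,y^2\ge\frac1{(40bL)^2}.
\]
Taking expectations in \eqref{id} with $f=h$ gives
\begin{equation}
\label{upper}
\E|U|\le(40bL)^2K.
\end{equation}

\medskip
\noindent{\bf The lower bound.} Consider the tent
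\[
g(x)=\min\Big\{\frac{4\ell+x}{6\ell},\ \frac{4\ell-x}{2\ell}\Big\},
\]
whose peak is $g(2\ell)=1$. It is positive on $B$ and at least $1/6$ on both
windows. Outside $B$ it is nonpositive, so for $x\in B$
\[
(g-Pg)(x)\le\sum_{y\in\Z}J_\ga(x,y)\big(g(x)-g(y)\big).
\]
If $x\notin W_+$, then $g$ is affine on $[x-N,x+N]$ and the sum vanishes by
symmetry. In any case the sum is at most $N/(2\ell)$, because $g$ has Lipschitz
constant $1/(2\ell)$. Therefore
\begin{equation}
\label{tent}
g-Pg\le\frac1{2L}\,\mathbf 1_{W_+}\quad\text{on }B,
\end{equation}
and \eqref{id} with $f=g$ gives
\begin{equation}
\label{lower}
|U\cap W_+|\ge2L\Big(\frac K6+M-D\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{brick}]
Put $t=\tanh\eps$ and $L=\lceil12/t\rceil$. If $|M|$ and $D$ in \eqref{lower}
are both at most $K/24$, then $|U\cap W_+|\ge LK/6\ge2K/t$. In that case, given
the horizontal bonds, the number of exits in $W_+$ is binomial with mean
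$\lambda\ge2K$. By Chebyshev's inequality it is less than $K$ with probability at
most $4/\lambda\le2/K$. Applying Chebyshev's inequality also to $M$, we get
\begin{equation}
\label{fail}
\P(\text{fewer than $K$ exits in }W_+)\le
\frac2K+\frac{24^2\,\E|U|}{K^2}+\P\Big(Q>\frac{KN}{24b}\Big).
\end{equation}
By $Q\le|U|^2$, Markov's inequality for $|U|$ and \eqref{upper}, this is at most
\[
\frac2K+(40bL)^2\Big(\frac{24^2}K+\sqrt{\frac{24bK}N}\,\Big).
\]
Choose $K$ so that the terms without $N$ add up to at most $\delta/4$. The whole
expression is then at most $\delta/2$ for all large $N$, whatever the seed. By
reflection the same bound holds for $W_-$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

Let $\mathcal L=\{(k,i)\in\Z^2:|k|\le i,\ k+i\text{ even}\}$, with arrows from
$(k,i)$ to $(k\pm1,i+1)$. We use the following standard fact
\cite[Section 10]{D}. There is $\delta>0$ such that, if the points of
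$\mathcal L$ are retained independently with probability $1-\delta$, then with
positive probability there is an infinite oriented path of retained points
starting at $(0,0)$. Take $L$ and $K$ from Theorem \ref{brick} for this $\delta$.
Let $\ga$ be so small that the theorem applies and that $N\ge K$, so that seeds
exist.

Attach to $(k,i)\in\mathcal L$ the brick $(B+4k\ell)\times\{i\}$. Bricks in the
same layer are disjoint. The right window of $(k,i)$ lies directly below the left
window of $(k+1,i+1)$, and its left window lies directly below the right window
of $(k-1,i+1)$.

We give each brick a seed, one layer after another, beginning with any seed $A_0$
for $(0,0)$. Call a point of $\mathcal L$ \emph{good} if its seed is good, and
\emph{alive} if it ends an oriented path of good points starting at $(0,0)$. If
$(k,i+1)$ has an alive predecessor, choose one, say the leftmost. The seed of
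$(k,i+1)$ then consists of the sites directly above the $K$ leftmost exits in the
matching window of that predecessor. If there is no alive predecessor, use a seed
fixed in advance. By induction, every site in the seed of an alive point is
joined to $A_0$ by an open path.

Condition on all bonds with an endpoint below layer $i$. They determine the seeds
in layer $i$, and also which points of the earlier rows are good. The goodness of
$(k,i)$ then depends only on the horizontal bonds inside its brick and on the
vertical bonds going up from it. These sets of bonds are disjoint for different
$k$, and none of their bonds has been conditioned on. So the points of row $i$
are conditionally independent, each being good with probability at least
$1-\delta$. It follows that the good points dominate independent site percolation
of density $1-\delta$.

Thus with positive probability infinitely many points are alive, and then some
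site of the finite set $A_0$ lies in an infinite open cluster. By translation
invariance $\theta>0$, and Lemma \ref{fk} gives $\mu_\ga^+\ne\mu_\ga^-$. \qed

\appendix

\section{Vertical couplings which vanish with $\ga$}

The proof above has two wasteful steps: \eqref{tent} really counts only the sites
near the peak of the tent, and $Q\le|U|^2$ is crude. Repairing them gives the
following.

\begin{thm}
There is $\kappa$, depending only on $J$, such that $\mu_\ga^+\ne\mu_\ga^-$ for
all small $\ga$ and all $\eps\ge\kappa\ga^{2/5}$.
\end{thm}

\begin{proof}
Let $\delta$ be as in Section \ref{sec:proof}, and let $C$ denote constants which
depend only on $b$ and $\delta$. With $t=\tanh\eps$, take now
$L=\lceil(12/t)^{1/2}\rceil\ge4$.

Replace the tent by $\bar g(x)=\ell^{-1}\int_{-\ell/2}^{\ell/2}g(x+u)\,du$. This
function is concave, is at most $1$, and equals $g$ where $|x-2\ell|\ge\ell/2$.
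Hence it is still positive on $B$, nonpositive outside $B$, at least $1/6$ on the
windows, and affine on $[x-N,x+N]$ for $x\notin W_+$. Its derivative is
$\ell^{-2}$-Lipschitz, so Taylor's formula and the symmetry of $J_\ga$ give
$\bar g-P\bar g\le(2L^2)^{-1}\mathbf 1_{W_+}$ on $B$. Thus \eqref{lower} holds
with $L^2$ in place of $L$, and \eqref{fail} holds for the new value of $L$.

To bound $Q$, cover $B$ by at most $CL$ consecutive half-open real intervals of
length $N/(32b)$. Let $I$ be one of them and let $z\in I\cap B$. The function
$f(x)=1-|x-z|/(9\ell)$ is nonnegative within distance $N$ of $B$, so for $x\in B$
\[
9\ell\,(f-Pf)(x)\ge\sum_yJ_\ga(0,y)\big(|x-z+y|-|x-z|\big)
\ge\max\Big\{0,\ \frac N{8b}-2|x-z|\Big\},
\]
by convexity, the triangle inequality and \eqref{spread}. Hence
$f-Pf\ge(144bL)^{-1}\mathbf 1_I$ on $B$, and \eqref{id} gives
$|U\cap I|\le144bL(K+M)$. If $K\ge L^2$, then \eqref{upper} yields
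$\E|U\cap I|^2\le CL^2K^2$. Each interval is within distance $N$ of at most $C$
others, so
\[
\E Q\le C\sum_I\E|U\cap I|^2\le CL^3K^2 .
\]
The right hand side of \eqref{fail} is therefore at most $C(L^2/K+L^3K/N)$. If
$K$ is a large enough constant multiple of $L^2$, this is at most $\delta/2$, and
$N\ge K$, as soon as $N\ge CL^5$. The last condition holds when
$\tanh\eps\ge C\ga^{2/5}$. Section \ref{sec:proof} then applies without change.
\end{proof}

\end{document}
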